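\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\bC}{\bar C}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rigid Secondary Classes of Equivariant Bundles\\ Take All Real Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
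\maketitle

\begin{abstract}
Suppose that a discrete group acts on a $q$-dimensional manifold and on a vector bundle $E$ over it. For $k\ge q+2$ the secondary class $h_k(E)$ is constant under smooth deformations, and for $q=0$ it takes only countably many values on integral cycles. We prove that for $q\ge1$ it takes every real value, and that this happens on a single real analytic foliation. As a consequence, in codimension one and large rank, every real linear functional on the cohomology of the truncated Weil algebra in a positive degree is realized by an integral cycle. In the opposite direction, we find secondary classes which vanish whenever the action on the base is trivial. The construction relies on the excision theorem of Suslin and Wodzicki.
\end{abstract}

\numberwithin{equation}{section}

\section{Introduction}

In \cite{gor} A.~Gorokhovsky represented the secondary classes of an equivariant bundle by cyclic cocycles, extending Connes' construction of the Godbillon--Vey cocycle \cite{con}. Here we ask which values these classes can take.

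We begin with the definitions. Let a discrete group $\G$ act on a $q$-dimensional manifold $X$ and on a real vector bundle $E$ of rank $N$ over $X$. There is then a characteristic map
\[
H^*(W(\gl_N,O_N)_q)\to H^*(X_\G;\Rb)
\]
from the cohomology of the truncated Weil algebra to that of the homotopy quotient \cite{kt}. The cyclic classes of \cite{gor} are obtained by composing it with Connes' map $\Phi$. The same map is defined for a \emph{foliated bundle}, that is, a bundle with a flat connection along the leaves of a foliation of codimension $q$. The left hand side is the cohomology of
\[
\Lambda(h_1,h_3,\dots)\otimes \Rb[c_1,\dots,c_N]/(\deg>2q),\qquad dh_k=c_k .
\]
In particular $h_k$ gives a class of degree $2k-1$ if $k>q$. For complex bundles there is a real class $h_k$ for even $k$ as well.

Some secondary classes vary in smooth families, as Thurston \cite{thu} discovered for the Godbillon--Vey class $h_1c_1$. Those which extend to codimension $q+1$ cannot vary, since a family is itself a foliated bundle of codimension $q+1$ \cite{hei,kt}. They are called \emph{rigid}, and the simplest of them are the $h_k$ with $k\ge q+2$. For $q=0$ these are the Borel classes of flat bundles. A representation variety has finitely many components, so their values on integral cycles form a countable set \cite{cs}. In positive codimension, the nonzero values of rigid classes that we know of in the literature come from flat bundles or from integral characteristic classes (see \cite{kt,hur}, and \cite{bun} for the relation with regulators). This suggests that rigid classes always take countably many values. Our main result is that they do not.

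\begin{thm}\label{main}
Let $k\ge2$. There are a closed oriented manifold $M$ of dimension $2k-1$, a real analytic foliation $\cf$ of codimension one on $M$, and an integer $N$ with the following property. For every $t\in[-1,1]$ there is a $C^\infty$ foliated complex bundle $E_t$ of rank $N$ over $(M,\cf)$ such that
\[
\langle h_k(E_t),[M]\rangle=t .
\]
If $k$ is odd, the same is true for real bundles.
\end{thm}

Direct sums give every real value on the same $(M,\cf)$, and products with tori give examples in every codimension $q$ with $1\le q<k$. The manifold $M$ is a flat circle bundle whose holonomy consists of translations of $\Rb\cup\{\infty\}$. So the $E_t$ come from equivariant trivial bundles over the circle, for one fixed action on the circle. For $k\ge3$ no two of them can be joined by a smooth deformation. Since the space of such equivariant structures is separable, the rigid number $\langle h_k,[M]\rangle$ is not locally constant on it in the $C^\infty$ topology.

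In codimension one and large rank, Theorem \ref{main} determines all possible characteristic numbers.

\begin{thm}\label{all}
Let $j>0$ and let $N$ be sufficiently large. Every real linear functional on $H^j(W(\gl_N,O_N)_1)$ is given by the characteristic numbers of a real foliated bundle of rank $N$ over a closed oriented $j$-manifold with a foliation of codimension one.
\end{thm}

The proofs use both the action on the base and the freedom to increase the rank. Without these, secondary classes can vanish identically.

\begin{thm}\label{vanish}
Let $\G$ act trivially on a closed oriented surface $\Sigma$, and on $\Sigma\times\Cb^2$ through a homomorphism $\G\to C^\infty(\Sigma,SL_2(\Cb))$. Then the characteristic map is zero on the two-dimensional space $H^7(W(\mathfrak{sl}_2(\Cb),SU_2)_2)$.
\end{thm}

Because of the stabilization in the rank, our method says nothing about the case in which $E$ is the normal bundle of the foliation.

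Theorem \ref{main} is proved in three steps. We start with a cycle of the Lie algebra $\gl_k$ on which $h_k$ equals $t$. We approximate it by a sequence of integral group chains which are cycles up to very small errors. The numbers of simplices in these chains grow much more slowly than the errors decay. Next, excision turns the sequence into an infinite cycle whose simplices tend rapidly to the identity. We spread it over a lattice $\Zb^r$, with boundedly many simplices at each point, so that it becomes a finite cycle of the semidirect product of $\Zb^r$ with a group of matrix functions on $\Zb^r$. Finally we embed the lattice in the line.

The first step is an archimedean analogue of Lazard's comparison of group and Lie algebra cohomology \cite{laz}. It uses a presentation of $\Rb$ by integral power series, as in \cite{sch}. Infinite repetition combined with a shift goes back, in this subject, to Mather \cite{mat}. The closest results that we know of concern the algebraic $K$-theory of noncommutative rings: the multiplicative character of Connes and Karoubi \cite{ck}, and the computations for operator ideals and sequence ideals in \cite{ct,ac}. We do not use them.

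In Section \ref{S:coc} we write $h_k$ as a group cocycle. Section \ref{S:exc} contains the form of excision that we need, and Section \ref{S:sum} the method of spreading chains over a lattice. The approximate cycles are constructed in Section \ref{S:lie}. Theorems \ref{main} and \ref{all} are proved in Section \ref{S:bun}, and Theorem \ref{vanish} in Section \ref{S:triv}.

\section{Cocycles for the secondary classes}\label{S:coc}

Fix $k\ge2$ and put $d=2k-1$. Let $E$ be a foliated complex bundle of codimension $q<k$. Choose a Hermitian metric and a connection $\nabla$ extending the leafwise connection. Let $\nabla^*$ be the adjoint connection, $\theta=\nabla-\nabla^*$, and let $F_v$ be the curvature of $\nabla^*+v\theta$. The form
\begin{equation}\label{hk}
h_k=i^{k-1}\int_0^1\tr(\theta F_v^{k-1})\,dv
\end{equation}
is real. Its differential is a multiple of $\tr F_1^k-\tr F_0^k$, which vanishes because both connections are flat along the leaves. Its cohomology class is the secondary class $h_k(E)$; the normalization plays no role below. For a real bundle one uses the complexification. If $k$ is odd, the real bundle underlying $E$ has class $2h_k(E)$.

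For a group $G$ let $\bC_*(G)$ be the integral bar complex of $G$ divided by that of the trivial subgroup. It computes reduced homology. We write a simplex as $[g_0,\dots,g_p]$, up to left translation, and call the elements $g_i^{-1}g_j$ its edges. The \emph{length} of a chain is the sum of the absolute values of its coefficients. The distance between two simplices of a matrix group is the largest distance between corresponding edges.

Given smooth maps $g_0,\dots,g_p:\Rb\to GL_N(\Cb)$, equip the trivial bundle over $\Delta^p\times\Rb$ with the connection and the metric
\[
\nabla=d-\sum_i\tau_i\,g_i'(u)g_i(u)^{-1}du,\qquad \sum_i\tau_i\,(g_ig_i^*)^{-1}.
\]
Here $\tau_i$ are the barycentric coordinates. These data are compatible with faces and left translations, and $\nabla$ is flat along $\Delta^p$. So \eqref{hk} is a closed simplicial form. Put
\[
\w_0[g_0,\dots,g_d]=\int_{\Delta^d}h_k,\qquad
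\w_1[g_0,\dots,g_{d-1}]=\int_{\Delta^{d-1}\times\Rb}h_k .
\]
In the first formula the $g_i$ are constant. In the second they are constant near $\pm\infty$, or differ from $1$ by Schwartz functions.

Both cochains vanish on the trivial simplex and depend smoothly on the edges. They are unchanged by $g\mapsto g\oplus1$ and doubled by $g\mapsto g\oplus g$. The cochain $\w_1$ is invariant under increasing affine changes of $u$. The cochain $\w_0$ is the Borel cocycle, and its class in the cohomology of the real Lie algebra $\gl_N(\Cb)$ is nonzero for $N\ge k$ \cite{bor}. If the edges of a $d$-simplex $\sigma$ equal $1$ near $-\infty$ and are constant near $+\infty$, Stokes' formula gives, with a universal sign,
\begin{equation}\label{stokes}
\w_1(\del\sigma)=\pm\,\w_0\bigl(\sigma(+\infty)\bigr).
\end{equation}

If $\Zb^r$ acts on a complex $C$, let $K(\Zb^r;C)=\Lambda(\Zb^r)\otimes C$ be the total Koszul complex of the operators $1-T_i$, where $T_1,\dots,T_r$ are the generators. For $C=\bC_*(G)$ it computes $H_*(\Zb^r\ltimes G,\Zb^r)$, a direct summand of $H_*(\Zb^r\ltimes G)$. An invariant cocycle on $C$ defines a cocycle on $K(\Zb^r;C)$, by evaluation on the component $\Lambda^0\otimes C$.

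Let $\cs$ be the Schwartz algebra of $\Rb$, and let $\Zb^r$ act on $\Rb$ by translations. Suppose that $B$ is a closed connected oriented $(d-1)$-manifold with a homomorphism
\[
\rho:\pi_1B\to\Zb^r\ltimes GL_N(\cs).
\]
Translations extend analytically to the circle $\Rb P^1$, and Schwartz functions extend smoothly. So $\rho$ defines a flat circle bundle $M\to B$ and a foliated bundle $E$ over $M$. The connection and metric above are invariant under translations, hence descend to the Borel construction for $\Zb^r$. Using them to compute $h_k(E)$, we get
\begin{equation}\label{number}
\langle h_k(E),[M]\rangle=\pm\,\w_1(\rho_*[B]).
\end{equation}

\section{Excision for chain complexes of linear groups}\label{S:exc}

In this section rings are commutative $\Cb$-algebras, not necessarily unital. We write $GL(R)$ for the stable group of invertible matrices $1+a$, where $a$ has entries in $R$. A ring $J$ has the \emph{triple factorization property} (TF) if for any $a_1,\dots,a_m\in J$ there are $b_1,\dots,b_m,c,c'\in J$ such that $a_i=b_icc'$ and the annihilators of $c$ and $cc'$ coincide. We use the following theorem.

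\begin{thm}[Suslin--Wodzicki {\cite[Theorem C and \S\S1--2]{sw}}]\label{SW}
Let a $\Qb$-algebra $J$ with property {\rm(TF)} be an ideal in a unital ring $R$. Then $GL(R)$ acts trivially on $H_*(GL(J);\Qb)$ by conjugation.
\end{thm}

Let $\psi$ be the endomorphism $g\mapsto g\otimes1_2$ of $GL(R)$. It makes the rational chains of $GL(R)$ a complex of $\Qb[\psi]$-modules. We localize at the prime ideal $(\psi-2)$:
\[
P(R)=\bigl(\bC_*(GL(R))\otimes\Qb\bigr)_{(\psi-2)} .
\]
A cochain $\w$ with $\w\circ\psi=2\w$ extends to $P(R)$ by $\w(y/f(\psi))=\w(y)/f(2)$. This applies to $\w_0$ and $\w_1$.

\begin{prop}\label{exc}
Let $J\subset R$ be an ideal with property {\rm(TF)}. Suppose that $R/J$ is unital or has {\rm(TF)}, and that $GL(R)\to GL(R/J)$ is onto. Then
\[
P(J)\to\ker\bigl(P(R)\to P(R/J)\bigr)
\]
is a quasi-isomorphism. In particular $P(J\times J')\to P(J)\oplus P(J')$ is a quasi-isomorphism if $J$ and $J'$ have {\rm(TF)}.
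\end{prop}

\begin{proof}
Let $A$ be unital or have (TF), and put $H_n=H_n(GL(A);\Qb)$. Permutation matrices act trivially on $H_*$. Now $\psi$ is the diagonal followed by the block sum, and the block sum induces the identity on the homology of each factor. So $\psi$ is a coalgebra endomorphism which equals $2$ on primitive elements. The reduced coproduct embeds the quotient of $H_n$ by its primitive part in $\bigoplus_{0<i<n}H_i\otimes H_{n-i}$. By induction, for $n>0$ the space $H_n$ is annihilated by a product of operators $\psi-2^l$ with $l\ge1$.

By Theorem \ref{SW}, the spectral sequence converging to the rational homology of the pair $(GL(R),GL(J))$ has
\[
E^2_{ij}=\widetilde H_i(GL(R/J);\Qb)\otimes H_j(GL(J);\Qb).
\]
For $j>0$ this term is annihilated by a product of operators $\psi-2^l$ with $l\ge2$, so it vanishes after localization. Hence $P(R)/P(J)\to P(R/J)$ is a quasi-isomorphism.
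\end{proof}

\section{Chains of moderate length}\label{S:sum}

In this section \emph{moderate} has one of two fixed meanings: either $2^{o(n)}$ or $2^{O(n)}$. An \emph{index set} is a sequence $I=(I_n)_{n\ge0}$ of finite sets of moderate cardinality. Maps and products of index sets are taken for each $n$ separately, and $\pt$ is the sequence of one-point sets. A \emph{matrix} from $I$ to $J$ is a sequence of integral $I_n\times J_n$ matrices $(a_{ij})$. It is called \emph{bounded} or \emph{moderate} if the sequence $\max_i\sum_j|a_{ij}|$ is so.

A \emph{module} is a contravariant additive functor from the category of index sets and bounded matrices to abelian groups. A \emph{moderate module} is such a functor for moderate matrices. One should think of $V(I)$ as a group of families indexed by $I$. In a module one can add boundedly many members of a family, and in a moderate module moderately many. Let $\Zb[J]$ and $\Zb\langle J\rangle$ be the module and the moderate module represented by $J$. Direct sums of these are called free. For a complex $F$ of free modules, $\langle F\rangle$ is the complex obtained by replacing each $\Zb[J]$ by $\Zb\langle J\rangle$.

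Let $V$ be a functor which is contravariant for maps of index sets, with $V(\emptyset)=0$. Put
\[
V^a(I)=\varinjlim\ \bigoplus_\nu V(I^\nu),
\]
the limit being over finite partitions $I=\bigsqcup I^\nu$. This is a module, since a bounded matrix is a signed sum of maps on each piece of a suitable finite partition. The operation $V\mapsto V^a$ is exact, and $V^a=V$ if $V$ takes finite disjoint unions to direct sums. Tensor and exterior powers of modules are formed for each $I$ and followed by this operation. Thus $\Zb[J]\otimes\Zb[J']=\Zb[J\times J']$.

For a moderate sequence of integers $m_n$, let $Q_p$ be the index set of $p$-dimensional unit cells of the boxes $[0,m_n]^r$. If $V$ is a module, the groups $V(I\times Q_p)$ form a complex of cellular chains with coefficients in $V$. The boundary is defined because a cell is a facet of at most $2r$ others. Let $V^\sharp(I)$ be the direct limit of these complexes as $m_n$ and $r$ increase. The functor $V\mapsto V^\sharp$ is exact. We extend it to nonnegatively graded complexes by taking total complexes, so that it preserves quasi-isomorphisms.

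\begin{lemma}\label{sum}
Summation over the vertices of the boxes gives quasi-isomorphisms
\begin{enumerate}
\item[\rm(a)] $V^\sharp\to V$ for a complex $V$ of moderate modules;
\item[\rm(b)] $F^\sharp\to\langle F\rangle$ for a complex $F$ of free modules.
\end{enumerate}
In particular, if $F$ is a resolution of a moderate module $V$ by free modules, then $\langle F\rangle$ is a resolution of $V$ by free moderate modules.
\end{lemma}

\begin{proof}
The standard contraction of the cellular complex of a box is given by moderate matrices. This proves (a).

For (b) it is enough to treat $F=\Zb[J]$. We argue for each $n$ and $i\in I_n$ separately, with uniform bounds. A $p$-chain of $\Zb[J]^\sharp$ is then a collection $(z_j)_{j\in J_n}$ of integral cellular $p$-chains in a box, such that $\sum_j|z_j|$ is bounded on every cell. Any moderate combination of elements of $J_n$ is the sum of such a $0$-chain: put its terms at distinct points of a line.

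Suppose now that each $z_j$ is a cycle, with total coefficient zero if $p=0$. We have to fill $(z_j)$ by a chain satisfying the same kind of bound. Write $z_j=\del y_j$ in the box, where the coefficients of $y_j$ are bounded by a moderate integer $H$. Add two new coordinates, and number the elements of $J_n$ by $1,2,\dots$. The prisms $z_j\times[0,j]$ in the first new direction satisfy the required bound. They move the cycles $z_j$ into distinct parallel layers.

In the layer of $z_j$ we use the second new direction. Let $Y_h$ be obtained from $hy_j/H$ by taking integer parts of the coefficients. Then $z_j\times\{0\}$ is the boundary of
\[
\sum_{h=0}^{H-1}\Bigl((Y_{h+1}-Y_h)\times\{h\}-(-1)^p\,(z_j-\del Y_{h+1})\times[h,h+1]\Bigr).
\]
The coefficients of $Y_{h+1}-Y_h$ are at most $1$ in absolute value. Those of $z_j-\del Y_h$ differ from the coefficients of $(1-h/H)z_j$ by at most $2r$. Since each layer contains only one index $j$, the filling satisfies the required bound.

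The last assertion follows from the quasi-isomorphisms $\langle F\rangle\leftarrow F^\sharp\to V^\sharp\to V$.
\end{proof}

\section{Relation with Lie algebra homology}\label{S:lie}

Call a sequence \emph{negligible} if it is $O(2^{-An})$ for every $A$. For two sequences of chains in $GL_k(\Cb)$ write $y_n\approx y_n'$ if $y_n-y_n'$ is a sum of $2^{O(n)}$ differences $\sigma-\sigma'$, where all edges lie in a fixed compact set and the largest distance between $\sigma$ and $\sigma'$ is negligible. This section is devoted to the following statement.

\begin{prop}\label{approx}
For every $t\in\Rb$ there are chains $Z_n\in\bC_d(GL_k(\Cb))$ and $W_n\in\bC_{d+1}(GL_k(\Cb))$, of length $2^{O(n)}$ and with edges in a fixed compact set, such that
\[
\del Z_n\approx0,\qquad Z_n-Z_{n+1}\approx\del W_n,\qquad \lim_{n\to\infty}\w_0(Z_n)=t .
\]
\end{prop}

In the proof, moderate means $2^{o(n)}$. For an integer $a\ge1$ let $\fm_a(I)$ be the group of real families $(x_i)$ such that $2^{an}\max_{i\in I_n}|x_i|$ is bounded by a moderate sequence. These are moderate modules, and $\fm_a\fm_b\subset\fm_{a+b}$. Put $V_A=\fm_1/\fm_A$. It is a module of nilpotent $\Qb$-algebras. As $A\to\infty$ we obtain an inverse system. We call a map of inverse systems a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero, that is, if for each $A$ some transition map into their $A$-th term is zero.

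The next lemma says that, once moderate sums are allowed, tensor products over $\Qb$ behave like tensor products over $\Rb$.

\begin{lemma}\label{tensor}
For each $p\ge1$, multiplication followed by summation,
\[
(V_A^{\otimes p})^\sharp(\pt)\to(\fm_p/\fm_{A+p-1})(\pt),
\]
induces a pro-isomorphism in homology. The target is placed in degree $0$.
\end{lemma}

\begin{proof}
Let $D_a(I)$ be the group of families of integer sequences $(x_j)_{j\ge an}$, with a moderate bound that is uniform in $j$. Put $(\delta x)_j=x_j-2x_{j-1}$, where $x_{an-1}=0$. Then
\begin{equation}\label{digits}
0\to D_a\xrightarrow{\ \delta\ }D_a\xrightarrow{\ \sum x_j2^{-j}\ }\fm_a\to0
\end{equation}
is exact. Indeed, the last map is onto by binary expansion. If $\sum x_j2^{-j}=0$, then $x=\delta y$ for
\[
y_j=\sum_{l\le j}2^{j-l}x_l=-\sum_{l>j}2^{j-l}x_l ,
\]
and these are integers with the same bound as the $x_j$. The sequence is also exact, by the same formula, if we use real $x_j$.

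The quotient $D_1/D_A$ is the free moderate module on the index set $\{j: n\le j<An\}$. So \eqref{digits} gives a two-term free moderate resolution $L_A$ of $V_A$. Let $F$ be a resolution of $V_A$ by free modules. By Lemma \ref{sum}, $\langle F\rangle$ is homotopy equivalent to $L_A$. All groups involved are torsion free, so $F^{\otimes p}$ is a free resolution of $V_A^{\otimes p}$. Tensor products of moderate matrices are moderate, and therefore
\[
(V_A^{\otimes p})^\sharp\simeq\langle F^{\otimes p}\rangle\simeq L_A^{\otimes p}.
\]
In homology these identifications are compatible with the transition maps.

The complex $L_A^{\otimes p}(\pt)$ is the Koszul complex of $\delta_1,\dots,\delta_p$ on moderately bounded integer arrays indexed by $[n,An)^p$. Consider the same complex for arrays indexed by $\prod_i[a_in,\infty)$. Applying \eqref{digits} in the first variable, and its real version in the others, we see that it is a resolution of $\fm_{a_1+\dots+a_p}(\pt)$. By inclusion and exclusion over $a_i\in\{1,A\}$, the complex $L_A^{\otimes p}(\pt)$ is quasi-isomorphic to the complex $T_A$ whose term of degree $l$ is
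\[
\bigoplus_{S\subset\{1,\dots,p\},\ |S|=l}\fm_{p+l(A-1)}(\pt).
\]
The differential is the alternating sum of inclusions. We have $H_0(T_A)=(\fm_p/\fm_{A+p-1})(\pt)$, and the map to $H_0$ is multiplication. The subcomplex of $T_A$ with all components in $\fm_{pA}(\pt)$ is acyclic. For $A'\ge pA$ it contains the image of $T_{A'}$ in positive degrees. Hence the homology in positive degrees is pro-zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $\fg=\gl_k(\Qb(i))$, regarded as an algebra over $\Qb$, and consider the nilpotent groups $G_A(I)=1+\fg\otimes V_A(I)$. For a simplex $[g_0,\dots,g_p]$ put $g=\sum\tau_ig_i$ and $\alpha=g^{-1}dg$. This is a polynomial $1$-form on $\Delta^p$. With the usual signs, $\int_{\Delta^p}\alpha^{\wedge p}/p!$ defines a natural map to the Chevalley--Eilenberg complex,
\[
\lambda:\bC_*(G_A(I))\to\Lambda_\Qb^{>0}\bigl(\fg\otimes V_A(I)\bigr).
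\]
It is a quasi-isomorphism. Indeed, $V_A(I)$ is a union of finite-dimensional subalgebras. For each of these the group is a union of lattices in a nilpotent Lie group, to which Nomizu's theorem \cite{nom} applies, and its reduced integral homology is a $\Qb$-vector space.

Put $X_A=(\bC_*(G_A)^a)^\sharp(\pt)$, and let $Y_A$ be the complex with terms
\[
\Lambda^p\fg\otimes(\fm_p/\fm_{A+p-1})(\pt),\qquad p\ge1,
\]
and the Chevalley--Eilenberg differential. The map $\lambda$, followed by multiplication and summation, is a chain map $X_A\to Y_A$. The module $\Lambda^p(\fg\otimes V_A)$ is a natural direct summand of $\fg^{\otimes p}\otimes V_A^{\otimes p}$. Filtering by $p$ and using Lemma \ref{tensor}, we find that $X_A\to Y_A$ induces a pro-isomorphism in homology. Hence
\begin{equation}\label{lim}
\varprojlim H_d(X_A)\cong\varprojlim H_d(Y_A).
\end{equation}

Let $\beta$ be the Lie algebra cocycle obtained by differentiating $\w_0$. Choose a cycle $\zeta\in\Lambda^d\fg$ with $\beta(\zeta)\ne0$, and put $a_n=2^{-dn}t/\beta(\zeta)$. Then $\zeta\otimes a$ defines an element on the right of \eqref{lim}. Let $(z^A)$ be the corresponding element on the left. Reindexing $n\mapsto n+1$ acts compatibly on both sides, and it multiplies $\zeta\otimes a$ by $2^{-d}$. So $z^A$ equals $2^d$ times its reindexing.

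We now translate this into actual chains. Lift the edges of simplices from $G_A$ to $1+\fg\otimes\fm_1$, and sum over the vertices of the boxes. For large $n$, a cycle representing $z^A$ gives chains $z_n^A\in\bC_d(GL_k(\Cb))$ of length $2^{o(n)}$, with edges within $2^{-n+o(n)}$ of the identity. This operation commutes with $\del$ and with reindexing, up to sums of $2^{o(n)}$ differences of simplices at distance at most $2^{-An+o(n)}$. Denote this congruence by $\equiv$. We obtain chains $w^A_n$ and $\tilde w^A_n$, with the same bounds, such that
\begin{equation}\label{congr}
\del z^A_n\equiv0,\qquad
z^A_n-2^dz^A_{n+1}\equiv\del w^A_n,\qquad
z^A_n-2^dz^{A+1}_{n+1}\equiv\del\tilde w^A_n .
\end{equation}
The cohomology of a formal group over $\Rb$ is that of its Lie algebra. So the Taylor series of $\w_0-\beta\circ\lambda$ at the identity is the coboundary of a formal cochain. Truncating at order $A$, we get
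\begin{equation}\label{value}
|\w_0(z^A_n)-2^{-dn}t|\le2^{-An+o(n)} .
\end{equation}

Choose a sequence $A(n)\to\infty$, increasing by $0$ or $1$ at each step, so slowly that for $A=A(n)$ all the terms $o(n)$ above are at most $n/2$ when $n$ is large. Put $Z_n=2^{dn}z_n^{A(n)}$. Let $W_n$ be $2^{dn}w_n^{A(n)}$ if $A(n+1)=A(n)$, and $2^{dn}\tilde w_n^{A(n)}$ otherwise. For the finitely many remaining $n$ take zero chains. The assertions follow from \eqref{congr} and \eqref{value}.
\end{proof}

\section{Construction of the equivariant bundles}\label{S:bun}

From now on moderate means $2^{O(n)}$. Let $\fs_r$ be the ring of rapidly decreasing complex functions on $\Zb^r$ which are supported in some translate of $\Nb^r$. The group $\Zb^r$ acts on it. Summing $\w_0$ over the points of $\Zb^r$ gives an invariant cocycle on $P(\fs_r)$, which we again denote by $\w_0$.

\begin{prop}\label{lattice}
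For every $t\in\Rb$ there are $r$ and a $d$-cycle $\xi$ of the complex $K(\Zb^r;P(\fs_r))$ with $\w_0(\xi)=t$.
\end{prop}

\begin{proof}
For an index set $I$ let $\fb(I)$ be the ring of bounded complex families, and $\fs(I)$ the ideal of negligible ones. This ideal has (TF): take for $c=c'$ a positive negligible family which decreases slowly enough. The map $GL(\fb(I))\to GL(\fb(I)/\fs(I))$ is onto, since any lift becomes invertible after changing finitely many terms. Write $P_\fs$, $P_\fb$, $P_{\fb/\fs}$ for the complexes of modules obtained by applying $P$ to these rings and then the operation $V\mapsto V^a$. By Proposition \ref{exc}, the maps
\begin{equation}\label{two}
P(\fs(I))\to P_\fs(I)\to\ker\bigl(P_\fb(I)\to P_{\fb/\fs}(I)\bigr)
\end{equation}
are quasi-isomorphisms.

Take $Z_n$ and $W_n$ from Proposition \ref{approx}. Consider all simplices occurring in $Z_n$ and in the relation $\del Z_n\approx0$, together with their faces and the trivial simplices. Identify $\sigma$ with $\sigma'$, face by face, for each difference $\sigma-\sigma'$ in the relation. We get a finite semi-simplicial set $L_n$ of moderate size, in whose reduced chain complex $Z_n$ is a cycle. Identified simplices are at negligible distance, because a moderate sum of negligible terms is negligible. So the reduced chains of $(L_n)$ form a complex $F$ of free modules with a chain map $F\to P_{\fb/\fs}$, and $(Z_n)$ is a cycle of $\langle F\rangle(\pt)$. By Lemma \ref{sum} it determines a class
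\[
[Z]\in H_d\bigl(P_{\fb/\fs}^\sharp(\pt)\bigr).
\]
Apply the same construction to $Z_n$, $Z_{n+1}$, $W_n$ and the relations between them. It shows that $[Z]$ is invariant under reindexing. Thus $[Z]=S[Z]$, where $(Sy)_n=y_{n-1}$ and $(Sy)_0=0$.

Choose $y,w\in P^\sharp_\fb(\pt)$, of degrees $d$ and $d+1$, such that $y$ maps to a cycle representing $[Z]$ and $(1-S)y-\del w$ maps to zero. Let $C$ be the kernel of $P_\fb^\sharp(\pt)\to P^\sharp_{\fb/\fs}(\pt)$. The elements $(1-S)y-\del w$ and $\del y$ form, up to sign, a $d$-cycle of the cone of $1-S:C\to C$.

For a $d$-chain $y'$ of $P_\fb^\sharp(\pt)$ let $\w_0(y')_n$ be the sum of $\w_0$ over the vertices of the $n$-th box. It vanishes on boundaries, and it is negligible if $y'\in C$. So $\sum_n\w_0(\cdot)_n$ defines a cocycle on the cone. Moreover $\w_0(y)_n-\w_0(Z_n)$ is negligible. The value on our cycle is therefore
\[
\sum_{n\ge0}\bigl(\w_0(y)_n-\w_0(y)_{n-1}\bigr)=\lim_{n\to\infty}\w_0(Z_n)=t,
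\]
where $\w_0(y)_{-1}=0$. By \eqref{two} this cycle is homologous to a cycle of the cone of $1-S$ on $P_\fs^\sharp(\pt)$.

Such a cycle involves boxes of some fixed dimension $r-1$. Label each cell by its directions, by $n$, and by its lowest vertex $v$. The cone then becomes the Koszul complex of the $r$ translations of the points $(n,v)\in\Nb^r$, where $|v|\le2^{O(n)}$. Translations and extensions by zero are ring homomorphisms. So the first map in \eqref{two} allows us to replace $P_\fs$ by the complex $P$ of the ring of negligible functions on such sets of points. These functions decrease rapidly in $|(n,v)|$, so they belong to $\fs_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first pass from points to intervals. Let $\Pi$ be the ring of families $(f_x)_{x\in\Zb^r}$ of smooth functions on $\Rb$ with the following properties. The family is supported in a translate of $\Nb^r$. Each norm $\|f_x\|_{C^j}$ decreases rapidly in $x$. There is a rapidly decreasing $\delta_x>0$ such that $f_x$ is zero for $u\le-\delta_x$ and constant for $u\ge\delta_x$. Evaluation at $+\infty$ is a $\Zb^r$-equivariant homomorphism $\Pi\to\fs_r$. Let $\W$ be its kernel.

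For countably many rapidly decreasing functions there is a positive rapidly decreasing $\varepsilon$ such that each of them is $O(\varepsilon^j)$ for all $j$. We use this to check the hypotheses of Proposition \ref{exc}.

The map $GL(\Pi)\to GL(\fs_r)$ is onto. Given $1+a$, choose $\delta$ with $a=O(\delta^j)$ for all $j$, and lift $1+a_x$ to $1+\chi(u/\delta_x)a_x$, where $\chi$ is a smooth step function. At the finitely many $x$ for which $a_x$ is not small, use any path in the connected group $GL_N(\Cb)$.

The ring $\W$ has (TF). Given $a_1,\dots,a_m$, choose $\varepsilon$ such that all their norms are $O(\varepsilon^j)$. Then choose $\delta$, bounding their supports, such that $\varepsilon=O(\delta^j)$ for all $j$. On a large translate of $\Nb^r$ put $c_x=c'_x=\varepsilon_x\chi_0(u/\delta_x)$, where the bump function $\chi_0$ equals $1$ on $[-1,1]$. Then $a_i=(a_i/\varepsilon^2)cc'$, and $c$ and $c^2$ have the same annihilator.

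By Proposition \ref{exc}, the cycle $\xi$ of Proposition \ref{lattice} lifts to a chain of $K(\Zb^r;P(\Pi))$ whose boundary lies in $K(\Zb^r;P(\W))$. By \eqref{stokes}, the cocycle $\w_1$, summed over $x$, equals $\pm t$ on this boundary. Clearing denominators, we get an integral $(d-1)$-cycle $\eta$ of $K(\Zb^r;\bC_*(GL_N(\W)))$, for some $N$, such that $\w_1(\eta)$ is a nonzero integer times $t$.

Next we place the intervals on one line. Put $\alpha=(1,2^{1/r},\dots,2^{(r-1)/r})$ and let $x\in\Zb^r$ act on $\Rb$ by translation through $\alpha\cdot x$. Taking norms of algebraic integers gives $|\alpha\cdot x|\ge c|x|^{-r}$ for $x\ne0$. On a translate $U$ of $\Nb^r$, the number $\alpha\cdot x$ is comparable with $|x|$ for large $x$. So the distance from $\alpha\cdot x$ to the other points of $\alpha\cdot U$ is at least $c'(1+|x|)^{-r}$.

Choose $U$ and a rapidly decreasing $\delta$ which bound the supports of the finitely many edges occurring in $\eta$, and of their translates by the generators of $\Zb^r$. For a large constant $L$, the intervals $|u-\alpha\cdot x|\le\delta_x/L$, $x\in U$, are disjoint. On the subring of $\W$ defined by these bounds on supports, the formula
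\[
(f_x)\mapsto\sum_xf_x\bigl(L(u-\alpha\cdot x)\bigr)
\]
defines a homomorphism to $\cs$. It commutes with translations wherever both sides are defined, and it preserves $\w_1$. Hence it carries $\eta$ to a cycle of $K(\Zb^r;\bC_*(GL_N(\cs)))$ with the same value of $\w_1$.

By Thom's theorem, a multiple of this cycle is represented by a closed connected oriented manifold $B$ and a homomorphism $\rho:\pi_1B\to\Zb^r\ltimes GL_N(\cs)$. By \eqref{number}, we have realized a nonzero integer multiple of every real number $t$.

It remains to remove the multiple and to make the foliation independent of $t$. There are countably many choices of $r$, $N$, $B$ and of the homomorphism $\pi_1B\to\Zb^r$. For each choice the lifts $\rho$ form a Polish space, on which $\w_1(\rho_*[B])$ is continuous. So its set of values is analytic and has the Baire property. The rational multiples of these countably many sets cover $\Rb$. Hence one of the sets, say $V$, is not meager. By Pettis' theorem \cite[9.9]{kec}, $V-V$ contains a neighborhood of $0$.

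All values in $V-V$ are realized over the connected sum $B\#(-B)$, with a fixed homomorphism to $\Zb^r$, hence on a fixed real analytic foliation. Replacing each bundle by the sum of a fixed number of copies of it, we cover $[-1,1]$. For odd $k$, pass to the underlying real bundles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
In degree $j$ and for large $N$, the cohomology is that of the exterior algebra on $h_1c_1,h_3,h_5,\dots$. These generators have distinct degrees. The realized functionals form a group, by disjoint union and change of orientation. We can always increase the rank by adding a trivial bundle.

Each generator takes every real value on bundles of some fixed rank. For $h_k$ this follows from Theorem \ref{main}. For $h_1c_1$, let $\Zb^2$ act trivially on the circle, and on the trivial line bundle by $e^f$ and $e^g$. The characteristic number of the resulting bundle over the $3$-torus is a nonzero constant times $\int f\,dg$. By \cite{bor}, for every odd $k\ge3$ there is also a flat $SL(\Rb)$-bundle over a closed oriented $(2k-1)$-manifold $B_k$ with $\langle h_k,[B_k]\rangle\neq0$.

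Write a monomial of degree $j$ as $y\,h_{k_2}\cdots h_{k_s}$, where $y$ is its generator of lowest degree. Let $M$ carry a foliated bundle with $\langle y,[M]\rangle=t$, and take the direct sum of the bundles over $M\times B_{k_2}\times\dots\times B_{k_s}$. All generators are additive for this sum; for $h_1c_1$ this holds because the flat summands have trivial determinant. So the monomials with fewer than $s$ factors vanish on the product. Among those with $s$ factors only the chosen one survives, and its value is a nonzero constant times $t$. Thus we can prescribe the values of all monomials, by induction on the number of factors.
\end{proof}

\section{The case of a trivial action}\label{S:triv}

For $SL_2(\Cb)$, regarded as a real group, and $q=2$, the truncated Weil algebra has the cohomology of
\[
\Lambda(h_2)\otimes\Rb[\operatorname{Re}c_2,\operatorname{Im}c_2]/(\deg>4),
\]
where $dh_2$ is a multiple of $\operatorname{Im}c_2$. So $h_2\operatorname{Re}c_2$ and $h_2\operatorname{Im}c_2$ form a basis in degree $7$. For flat bundles $h_2$ is the volume class $\mathrm{vol}\in H^3(SL_2(\Cb)^\delta;\Rb)$. It is constant in smooth families of representations, and it vanishes on the triangular subgroup. The use of tame symbols below follows the study of character varieties in \cite{ccgls}.

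\begin{proof}[Proof of Theorem \ref{vanish}]
Since we evaluate on cycles, we may assume that $\G$ is finitely generated. The action is a smooth family of representations $\rho_x:\G\to SL_2(\Cb)$, $x\in\Sigma$. Use the simplicial connection of Section \ref{S:coc}, with $\Sigma$ in place of $\Rb$. The form $c_2$ is then divisible by the area form of $\Sigma$. So $h_2c_2$ vanishes on the product of a cycle of $\G$ with a point or a curve. For $z\in H_5(\G)$ its value on $z\times[\Sigma]$ is a constant times the integral of the $2$-form
\[
\varphi=\bigl\langle\,\mathrm{vol}(\rho_x)\cup\tr(d\rho\,\rho^{-1}\cup d\rho\,\rho^{-1}),\ z\,\bigr\rangle .
\]
We show that $\varphi=0$.

The variety $\mathrm{Hom}(\G,SL_2)$ is a finite union of smooth irreducible locally closed subvarieties defined over $\overline\Qb$. On a dense open subset of $\Sigma$, the family locally lies in one of them. So it is enough to prove that the analogous holomorphic form $\varphi$ vanishes on such a subvariety $V$.

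Let $K=\overline\Qb(V)$, embedded in $\Cb$ by a generic point, and map $\G$ to $SL_2(K)$ by the tautological representation. The class $\mathrm{vol}(\rho_x)$ is constant on $V(\Cb)$, so it is the restriction of $\mathrm{vol}$ along $\G\to SL_2(K)\subset SL_2(\Cb)$. Let $c\in H^2(SL_2(K);K_2(K))$ be the restriction of the universal class of $SL(K)$. The class $\tr(dg\,g^{-1}\cup dg\,g^{-1})$ is a constant times the image of $c$ under
\[
\mathrm{dlog}:\{f,g\}\mapsto\frac{df}f\wedge\frac{dg}g .
\]
This is checked on pairs of diagonal matrices, which generate $H_2(SL(K))=K_2(K)$. Hence $\varphi$ is a constant times $\mathrm{dlog}\,\kappa$, where
\[
\kappa=\langle\mathrm{vol}\cup c,z\rangle\in K_2(K)\otimes\Rb .
\]

Let $v$ be a divisorial valuation of $K$, with ring $O_v$ and tame symbol $\del_v$. The group $SL_2(K)$ is the amalgam of $SL_2(O_v)$ and a $GL_2(K)$-conjugate of it, along the group $I_v$ of matrices which are triangular modulo the maximal ideal \cite[II.1.4]{ser}. The class $\del_vc$ vanishes on both factors. So it is the Mayer--Vietoris coboundary of a class $e$ of degree $1$ on $I_v$, and $\mathrm{vol}\cup\del_vc$ is, up to sign, the coboundary of $\mathrm{vol}|_{I_v}\cup e$.

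A finitely generated subgroup of $I_v$ is defined over a smooth model of $K$ which meets the divisor of $v$. This gives a connected family of representations which are triangular at the points of the divisor. Therefore $\mathrm{vol}|_{I_v}=0$, and $\del_v\kappa=0$ for every $v$.

Choose a smooth projective model $X$ of $K$ on which the zeros and poles of the functions occurring in $\kappa$ lie in a divisor $D$ with normal crossings. The logarithmic form $\mathrm{dlog}\,\kappa$ has no residues, so it is holomorphic on $X$. Its periods on $X\setminus D$ are real. The difference between its class and the conjugate class therefore restricts to zero on $X\setminus D$. Such a class is a combination of classes of divisors, and has type $(1,1)$. By the Hodge decomposition, $\mathrm{dlog}\,\kappa=0$.
\end{proof}

\begin{rem}
The proof shows that $\varphi$ vanishes at each point $x$. Its value at $x$ is given by a smooth $5$-cocycle on the group $C^\infty(\Sigma,SL_2(\Cb))$. The corresponding Lie algebra class is the product of a nonzero class in $H^3(\mathfrak{sl}_2(\Cb))$ with the class of $\tr(dX\wedge dY)(x)$. The latter is basic for the constants, and it is nonzero on a commuting pair of diagonal functions. Evaluation at $x$ splits the inclusion of the constants, so the product is nonzero by the Hochschild--Serre theorem. Thus the smooth cohomology of this gauge group does not inject into its cohomology as a discrete group.
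\end{rem}

\end{document}
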